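\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\title{Causality with feedback:\\ A decision-theoretic foundation for simultaneous equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a foundation in choice for causal models with cycles. A decision maker chooses a policy, which may fix a real variable or impose a floor or a ceiling on it, together with a bet on the outcome. Two axioms say that a slack constraint is irrelevant and that a binding constraint acts as an intervention. For smooth beliefs without null states, the axioms hold if and only if she reasons as though outcomes were the unique equilibrium of structural equations with independent shocks. The equations may be nonmonotone or discontinuous, and the shocks may have any dimension. Even so, her belief under every policy depends only on her ceteris paribus distribution functions, and under an intervention its density is a principal minor of their Jacobian matrix. Pearl's truncated factorization is the triangular case. It follows that scalar shocks entail no loss of generality, and that shifters with sufficiently varied effects identify all policy beliefs from observational ones under unrestricted heterogeneity.
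\end{abstract}

\section{Introduction}

Dana is a labor economist who advises a city council. She holds two opinions about the local labor market:
\begin{enumerate}[label=(\roman*)]
\item if employment were held at a higher level, the wage needed to attract workers would tend to be higher;
\item if the wage were held at a higher level, firms would tend to hire fewer workers.
\end{enumerate}
She can attach a probability distribution to each of these thought experiments. Asked which variable comes first, she says that neither does. The council wants to know what a minimum wage would do.

Both opinions are causal in the sense of Schenone (2018): an intervention on one variable, with all others held fixed, changes her beliefs about another. Schenone gives axioms under which such opinions form a directed acyclic graph and obey the calculus of Pearl (1995). One of those axioms excludes cycles. It therefore excludes Dana, along with supply and demand and the simultaneous equations of Haavelmo (1943).

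There is a real obstacle to admitting her. Her opinions concern one point of a curve at a time, while an equilibrium is the intersection of entire curves. Two random demand curves can have the same distribution at each wage although the realizations of one never cross and those of the other cross often. No experiment that fixes the wage tells them apart. In an acyclic model this is harmless, because each equation is evaluated at a point independent of its own shock. With feedback that point depends on the shock, and one would expect the unobservable shape of the curves to affect the equilibrium distribution.

We show that it does not. This fact allows an exact behavioral characterization of equilibrium causal models.

\paragraph{Floors and ceilings} We let a policy confine each variable to an interval. A single point is an ordinary intervention, the whole line is no intervention, and a half-line is a floor or a ceiling. Our first axiom says that a constraint that does not bind changes nothing. The second says that when a floor binds, the rest of the system behaves as if the variable had been fixed there, and that Dana assesses the chance of its binding with her ceteris paribus beliefs. Neither axiom mentions shocks, equilibrium, or a graph.

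\paragraph{Representations} Theorem \ref{th:rep} shows that, for smooth beliefs without null states, the two axioms characterize structural models with independent shocks and a unique equilibrium under each policy. Existence and uniqueness of equilibrium are conclusions. Among the representing models there is a canonical one with a single scalar shock per equation. Its graph is the graph of causes revealed by choice, and it is contained in the graph of every other representing model.

\paragraph{Computing policy beliefs} Let $F_i(x)$ be the probability that variable $i$ is at most $x_i$ when all other variables are fixed at $x_{-i}$. Theorem \ref{th:det} shows, with no smoothness at all, that these functions determine the belief under every policy. When they are continuously differentiable, the variables $S$ left free by an intervention have density
\[
\det\big(\partial_jF_i(x)\big)_{i,j\in S}.
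\]
For an acyclic graph this is the product of the diagonal entries, which is Pearl's formula. For Dana it is $\partial_1F_1\,\partial_2F_2-\partial_2F_1\,\partial_1F_2$, however complicated her curves may be.

\paragraph{Recovering policy beliefs from observation} Theorem \ref{th:id} gives conditions under which beliefs without intervention determine all the others. Each variable on a cycle needs a shifter of its own that satisfies a rank condition. Finitely many values of the shifter can suffice, and the dimension of the shocks is unrestricted.

\paragraph{Cycles in causal inference} Cyclic structural models were given an interventional meaning by Strotz and Wold (1960). Spirtes (1995), Forr\'e and Mooij (2017), and Bongers et al.\ (2021) derive the conditional independences they imply. That theory treats a feedback loop as one block and does not say how its distribution is built from the mechanisms inside it. The characterizations of interventional distributions in Tian, Kang and Pearl (2006) and Bareinboim, Brito and Pearl (2012) are for acyclic models, as is the preference-based one in Halpern and Piermont (2024). Galles and Pearl (1998) and Halpern (2000) axiomatize the logic of counterfactuals, with cycles allowed. Sadeghi and Soo (2025) obtain a possibly cyclic graph and its Markov properties from axioms on interventional distributions. We know of no earlier necessary and sufficient axioms for the policy beliefs of simultaneous equations with independent shocks.

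\paragraph{Simultaneous equations in econometrics} With one scalar, invertible shock per equation, the determinant above is the classical change of variables. Nonparametric identification in that setting is studied by Matzkin (2008) and Berry and Haile (2018). Angrist, Graddy and Imbens (2000) identify average slopes under general heterogeneity, and Masten (2018) treats linear systems with random coefficients. Hausman and Newey (2016) observe that, for a single demand equation, general heterogeneity is observationally equivalent to a quantile model. We prove such an equivalence for entire simultaneous systems and for all policies at once.

Two other antecedents deserve credit. Positive principal minors are the classical coherency condition for censored linear systems (Amemiya, 1974; Gourieroux, Laffont and Monfort, 1980). For sufficiently smooth random equations, a determinant formula can be reached through the Kac--Rice formula; see Aza\"is and Wschebor (2009) and, for independent random hypersurfaces, Mathis and Stecconi (2024). Our argument needs no regularity of the individual equations.

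Section \ref{sec:model} sets up the model and Section \ref{sec:cause} defines causality. Sections \ref{sec:reps} and \ref{sec:axioms} give the representations and the axioms. Section \ref{sec:results} states the results, which are proved in the appendix.

\section{Model}\label{sec:model}

\subsection{Notation}

The variables are indexed by $N=\{1,\dots,n\}$, and an outcome is a point $x\in\R^n$. For $S\subseteq N$, we write $x_S$ and $x_{-S}$ for the coordinates inside and outside $S$. If $I\subseteq\R$ is a nonempty closed interval, $\Pi_I(s)$ is the point of $I$ nearest to $s$. The symbol $\partial_j$ denotes differentiation in $x_j$, and an empty determinant equals one.

\subsection{Policies and preferences}

A \emph{policy} is a product $p=I_1\times\dots\times I_n$ of nonempty closed intervals, bounded or not. Variable $i$ is \emph{fixed} if $I_i$ is a point and \emph{free} if $I_i=\R$. We write $p[i\to J]$ for the policy obtained by replacing $I_i$ with $J$.

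An \emph{intervention} is a policy under which every variable is fixed or free. These are the policies of Schenone (2018), whose variables take finitely many values. The intervention that leaves $S$ free and fixes the rest at $x_{-S}$ is denoted $(S,x)$. We call $(\{i\},x)$ a \emph{ceteris paribus} intervention.

An \emph{act} is a bounded Borel function $h:\R^n\to\R$ giving a monetary payment. The decision maker (DM) has a preference $\succsim$ over pairs $(p,h)$.

\begin{assumption}[Expected utility]\label{as:eu}
There are a continuous, strictly increasing $u:\R\to\R$ with $u(0)=0$ and $u(1)=1$, and Borel probability measures $\mu_p$ with $\mu_p(p)=1$, such that $\int u(h)\,d\mu_p$ represents $\succsim$. The functions
\[
F_i(x)=\mu_{(\{i\},x)}\{y:y_i\le x_i\},\qquad i\in N,
\]
are Borel.
\end{assumption}

We fix such a representation and call $\mu_p$ the DM's \emph{belief} under $p$. Put $F=(F_1,\dots,F_n)$ and $\overline F_i(x)=\mu_{(\{i\},x)}\{y:y_i\ge x_i\}$. The function $F_i$ determines $\overline F_i$, and $\overline F_i=1-F_i$ when $F_i$ is continuous. Some results also use the following condition.

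\begin{assumption}[Smooth beliefs and no null states]\label{as:reg}
The map $F$ is continuously differentiable. Under every intervention $(S,x)$ with $S\neq\emptyset$, the free variables have a continuous, strictly positive density on $\R^S$.
\end{assumption}

\section{Definition of causality}\label{sec:cause}

We use the notion of cause from Schenone (2018, Definition 2, in the form given by his Remark 1).

\begin{definition}
Variable $j$ is a \emph{Bayesian cause} of $i\ne j$ if there are two ceteris paribus interventions that leave $i$ free, differ only in the value of $j$, and induce different rankings of acts that depend only on $i$. The \emph{causal graph} $G(\succsim)$ has an arrow $j\to i$ exactly when $j$ is a Bayesian cause of $i$.
\end{definition}

Equivalently, $j\to i$ when $F_i$ is not constant in $x_j$. We place no restriction on this graph. Dana's graph is a cycle of length two.

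\section{Representations}\label{sec:reps}

\paragraph{Structural models} A \emph{structural model} consists of independent shocks $\omega_1,\dots,\omega_n$, with values in arbitrary measurable spaces, and jointly measurable real functions $f_i(x_{-i},\omega_i)$. Its graph has an arrow $j\to i$ unless $f_i$ is constant in $x_j$. Given the shocks, an \emph{equilibrium} under $p$ is a solution of
\begin{equation}\label{eq:eq}
x_i=\Pi_{I_i}\big(f_i(x_{-i},\omega_i)\big),\qquad i\in N.
\end{equation}
Each variable follows its own equation as far as the policy allows. Under an intervention, this is the usual operation of replacing equations by constants.

\begin{definition}
A structural model is \emph{determinate} if for every policy $p$ there is a random vector $X^p$ that is almost surely the only equilibrium under $p$. It \emph{represents} $\succsim$ if, in addition, $X^p$ has law $\mu_p$ for every $p$.
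\end{definition}

Acyclic models are determinate. So is a two-variable market in which one equation is continuous and nondecreasing and the other is continuous and nonincreasing. Indeed, under any policy their composition is continuous and nonincreasing, so it has exactly one fixed point. More generally, for bounded continuous equations, determinacy follows from the unique solvability usually assumed in the theory of cyclic models.

\begin{proposition}\label{pr:det}
Suppose that, for every value of the shocks, each $f_i(\cdot,\omega_i)$ is bounded and continuous and every intervention has exactly one equilibrium. Then the model is determinate.
\end{proposition}

\paragraph{The quantile model} Suppose each $F_i$ is continuous and strictly increasing in $x_i$. The \emph{quantile model} has independent shocks $U_i$, uniform on $(0,1)$, and defines $f_i(x_{-i},U_i)$ as the number $s$ that solves $F_i(s,x_{-i})=U_i$. It reproduces the ceteris paribus beliefs by construction. It is not evident that it is determinate, or that it reproduces any other belief.

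\section{Axioms}\label{sec:axioms}

\begin{axiom}[Slack constraints are irrelevant]\label{ax:slack}
Let $p'=p[i\to I_i']$. If $h(x)=0$ whenever $x_i\notin\operatorname{int}I_i\cap\operatorname{int}I_i'$, then $(p,h)\sim(p',h)$.
\end{axiom}

Take a bet that pays only if the wage ends up above \$20. Axiom \ref{ax:slack} says that Dana values it equally under a minimum wage of \$10 and one of \$15. This is a probabilistic relative of the composition axiom of Galles and Pearl (1998).

For the second axiom, suppose that $I_i$ is not a point and that $a$ is one of its finite endpoints. Consider the bet that pays $1$ if $y_i\le a$, when $a$ is the lower endpoint, or if $y_i\ge a$, when $a$ is the upper endpoint, and pays $0$ otherwise. Let $c(x)$ be the certainty equivalent of this bet under the ceteris paribus intervention $(\{i\},x)$.

\begin{axiom}[Binding constraints are interventions]\label{ax:bind}
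For every such $p$, $i$ and $a$, and every Borel set $A\subseteq\{x:x_i=a\}$,
\[
(p,\1_A)\sim\big(p[i\to\{a\}],\,c\,\1_A\big).
\]
\end{axiom}

Suppose Dana is offered a bet that a minimum wage of \$15 binds and employment lies in some range. She can price it in two steps. First she imagines the wage fixed at \$15 and asks what employment will be. Then, for each level of employment in the range, she asks whether workers would accept \$15 or less if employment were held there. Axiom \ref{ax:bind} says that the two-step price is the right one.

The axiom plays the role of Schenone's complete state space. It can fail if an omitted variable moves both curves, because the level of employment at a fixed wage is then news about labor supply. In acyclic models it is an instance of the extended g-formula for interventions that depend on a variable's natural value (Richardson and Robins, 2013).

Under Assumption \ref{as:eu}, the two axioms are equivalent to the following conditions on beliefs, where $A$ is Borel:
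\begin{align}
\mu_p(A)&=\mu_{p[i\to I_i']}(A) &&\text{if }A\subseteq\{x_i\in\operatorname{int}I_i\cap\operatorname{int}I_i'\},\label{eq:slack}\\
\mu_p(A)&=\int_A w\,d\mu_{p[i\to\{a\}]} &&\text{if }A\subseteq\{x_i=a\}.\label{eq:bind}
\end{align}
Here $w=F_i$ at a lower endpoint and $w=\overline F_i$ at an upper endpoint.

\section{Results}\label{sec:results}

\begin{theorem}\label{th:rep}
Let $\succsim$ satisfy Assumptions \ref{as:eu} and \ref{as:reg}. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Axioms \ref{ax:slack} and \ref{ax:bind} hold;
\item some structural model represents $\succsim$;
\item the quantile model represents $\succsim$.
\end{enumerate}
In that case the graph of the quantile model is $G(\succsim)$, and the graph of every representing model contains $G(\succsim)$. The quantile model is the only representing model whose shocks are uniform on $(0,1)$ and whose equations are continuous and nondecreasing in their shocks. The implication from (ii) to (i) does not need Assumption \ref{as:reg}.
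\end{theorem}

Theorem \ref{th:rep} rests on the next result, which replaces the truncated factorization when there is feedback. For differentiable $F$, put
\[
D_S(x)=\det\big(\partial_jF_i(x)\big)_{i,j\in S}.
\]

\begin{theorem}\label{th:det}
Let $\succsim$ satisfy Assumption \ref{as:eu} and Axioms \ref{ax:slack} and \ref{ax:bind}.
\begin{enumerate}[label=(\alph*)]
\item The belief under every policy is determined by $F$.
\item If $F$ is continuously differentiable, then under every intervention $(S,x)$ the free variables have density $D_S(\cdot,x_{-S})$.
\end{enumerate}
Conversely, let $F$ be any continuously differentiable map such that each $F_i$ is a distribution function in $x_i$, each $D_S$ is strictly positive, and $\int D_S\,dx_S=1$ for all $S$ and $x_{-S}$. Then its quantile model is determinate, and has the densities $D_S$ under interventions.
\end{theorem}

Floors and ceilings are thus needed to state the axioms but need not be elicited. Beliefs about interventions alone that satisfy Assumption \ref{as:reg} come from a determinate model if and only if they obey the determinant formula.

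\paragraph{The shape of the equations does not matter} Every determinate model defines a preference that satisfies Assumption \ref{as:eu}, by taking $u$ to be the identity. We therefore obtain a statement about structural models with no reference to choice.

\begin{corollary}\label{co:equiv}
Suppose two determinate structural models give $f_i(x_{-i},\omega_i)$ the same distribution for each $i$ and each $x_{-i}$. Then their equilibria have the same distribution under every policy.
\end{corollary}

The joint distribution of responses at different values of $x_{-i}$, which no intervention reveals, is irrelevant to every policy. Under Assumption \ref{as:reg}, a determinate model with infinite-dimensional, nonmonotone heterogeneity is equivalent to one with scalar monotone shocks. In particular, the equilibrium ranks $F_i(X)$ of the free variables under an intervention are independent and uniform, whatever the true shocks are.

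The next example shows that Corollary \ref{co:equiv} is not a formal consequence of independence and unique solvability under interventions.

\begin{example}
Let $\omega$ be uniform on $[0,2\pi)$ and let $|\theta|<1$. Put
\[
X_1=(\omega+\theta X_2)\bmod 2\pi,\qquad X_2=\sin X_1 .
\]
Every intervention has exactly one equilibrium, and the ceteris paribus distributions do not depend on $\theta$. Without intervention, however, $X_1$ has density $(1-\theta\cos x_1)/2\pi$ on $[0,2\pi)$. So continuity cannot be dropped from Proposition \ref{pr:det}. If $X_1$ is read as a point on a circle, the equations are smooth, and the example shows that the order on the real line is essential.
\end{example}

\paragraph{What remains of Pearl's formula} Let $k_i=\partial_iF_i$ be the ceteris paribus density of variable $i$. The \emph{local graph at $x$} has an arrow $j\to i$ when $j\neq i$ and $\partial_jF_i(x)\neq0$.

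\begin{corollary}\label{co:pearl}
Let the assumptions and axioms of Theorem \ref{th:rep} hold.
\begin{enumerate}[label=(\alph*)]
\item For each $S$, we have $D_S=\prod_C D_C$, where $C$ ranges over the strongly connected components of the subgraph of $G(\succsim)$ on $S$.
\item The truncated factorization $D_S=\prod_{i\in S}k_i$ holds for all $S$ and $x$ if and only if every local graph is acyclic.
\end{enumerate}
\end{corollary}

The relevant graph is the one revealed by choice. If $G(\succsim)$ is acyclic, Pearl's formula holds even when the underlying equations contain feedback for individual values of the shocks.

\paragraph{Why equilibrium is unique} By Theorem \ref{th:det}, every principal minor of the Jacobian of $F$ is a probability density. The absence of null states makes all these minors positive, and this is the univalence condition of Gale and Nikaid\^o (1965). In the other direction, if some minor is negative somewhere, then no determinate model has those ceteris paribus beliefs.

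\subsection{Identification of policy beliefs}

With feedback, beliefs without intervention do not in general determine the rest. For example, a bivariate density can be factorized in either order. Economists resolve this with shifters, variables that enter one equation only.

Fix a directed graph $G$ on $N$, without self-loops, and nonempty sets $Z_1,\dots,Z_n$. A \emph{family of preferences} assigns to each regime $z\in Z_1\times\dots\times Z_n$ a preference $\succsim_z$ that satisfies both assumptions and both axioms. We require that $G(\succsim_z)\subseteq G$, that $F_i$ is twice continuously differentiable in $x$, and that $F_i$ depends on $z$ only through $z_i$.

Let $J_i$ consist of $i$ and those of its parents that lie in its strongly connected component of $G$. The family has \emph{sufficient variation} if, for every $i$ on a cycle of $G$ and for a dense set of $x$, the functions on $Z_i$ given by
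\[
\partial_jF_i(x,\cdot)\quad(j\in J_i),\qquad \partial_j\partial_kF_i(x,\cdot)\quad(j,k\in J_i,\ j\le k)
\]
are linearly independent. Variables that lie on no cycle need no shifter.

\begin{theorem}\label{th:id}
Suppose two families of preferences, with the same $G$ and $Z_1,\dots,Z_n$, have the same belief without intervention in every regime. If one of them has sufficient variation, then they have the same belief under every policy in every regime.
\end{theorem}

Rank conditions on derivatives are used in a similar way by Matzkin (2008) and by Hyv\"arinen, Sasaki and Turner (2019), in models with scalar shocks. Theorem \ref{th:rep} is what lets such an argument apply to arbitrary shocks.

\begin{example}
In Dana's market, let $F_1=\Phi(x_1-m-\beta x_2)$, where $\Phi$ is the standard normal distribution function. Suppose the shifter $z_1=(m,\beta)$ ranges over two intercepts and three positive slopes. Put $y=x_1-m-\beta x_2$. Up to signs and a common positive factor, the five derivatives are $1,\beta,y,\beta y,\beta^2y$. For each slope, $y$ takes two values, so these functions are linearly independent at every $x$. If the second equation has the same form with negative slopes, the family has sufficient variation.
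\end{example}

The model also has content for an observer who never intervenes. In any two-variable family, the density at $x$ in regime $(z_1,z_2)$ is
\[
\partial_1F_1(x,z_1)\,\partial_2F_2(x,z_2)-\partial_2F_1(x,z_1)\,\partial_1F_2(x,z_2).
\]
As a matrix indexed by the two shifters, it has rank at most two, and without feedback it has rank one. This restriction is not a conditional independence.

\section{Conclusions}

Acyclicity is not needed for a decision-theoretic account of causality. Once policies include floors and ceilings, two axioms characterize equilibrium models with independent shocks and reveal their causal graph. They also reduce every policy question to ceteris paribus beliefs. For interventions the answer is a determinant, and it is the same for all shocks that are consistent with those beliefs.

The theory has three limits. It concerns real-valued variables. The construction of a model from the axioms uses Assumption \ref{as:reg}, although the necessity of the axioms and Corollary \ref{co:equiv} do not. Finally, like Schenone's, it requires common causes to be listed among the variables. We do not characterize beliefs that involve hidden confounding or a selection among multiple equilibria.

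\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amemiya, T. (1974). Multivariate regression and simultaneous equation models when the dependent variables are truncated normal. \emph{Econometrica} 42.
\item Angrist, J., K. Graddy and G. Imbens (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \emph{Review of Economic Studies} 67.
\item Aza\"is, J.-M. and M. Wschebor (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.
\item Bareinboim, E., C. Brito and J. Pearl (2012). Local characterizations of causal Bayesian networks. In \emph{Graph Structures for Knowledge Representation and Reasoning}. Springer.
\item Berry, S. and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \emph{Econometrica} 86.
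\item Bongers, S., P. Forr\'e, J. Peters and J. Mooij (2021). Foundations of structural causal models with cycles and latent variables. \emph{Annals of Statistics} 49.
\item Forr\'e, P. and J. Mooij (2017). Markov properties for graphical models with cycles and latent variables. arXiv preprint.
\item Gale, D. and H. Nikaid\^o (1965). The Jacobian matrix and global univalence of mappings. \emph{Mathematische Annalen} 159.
\item Galles, D. and J. Pearl (1998). An axiomatic characterization of causal counterfactuals. \emph{Foundations of Science} 3.
\item Gourieroux, C., J.-J. Laffont and A. Monfort (1980). Coherency conditions in simultaneous linear equation models with endogenous switching regimes. \emph{Econometrica} 48.
\item Haavelmo, T. (1943). The statistical implications of a system of simultaneous equations. \emph{Econometrica} 11.
\item Halpern, J. (2000). Axiomatizing causal reasoning. \emph{Journal of Artificial Intelligence Research} 12.
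\item Halpern, J. and E. Piermont (2024). Subjective causality. arXiv preprint.
\item Hausman, J. and W. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84.
\item Hyv\"arinen, A., H. Sasaki and R. Turner (2019). Nonlinear ICA using auxiliary variables and generalized contrastive learning. \emph{AISTATS}.
\item Masten, M. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Review of Economic Studies} 85.
\item Mathis, L. and M. Stecconi (2024). Expectation of a random submanifold: the zonoid section. \emph{Annales Henri Lebesgue} 7.
\item Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. \emph{Econometrica} 76.
\item Mor\'e, J. and W. Rheinboldt (1973). On P- and S-functions and related classes of $n$-dimensional nonlinear mappings. \emph{Linear Algebra and its Applications} 6.
\item Pearl, J. (1995). Causal diagrams for empirical research. \emph{Biometrika} 82.
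\item Richardson, T. and J. Robins (2013). Single world intervention graphs. Working paper 128, Center for Statistics and the Social Sciences, University of Washington.
\item Sadeghi, K. and T. Soo (2025). Axiomatization of interventional probability distributions. \emph{Biometrika} 112.
\item Schenone, P. (2018). Causality: A decision-theoretic foundation. arXiv preprint, later revised.
\item Spirtes, P. (1995). Directed cyclic graphical representations of feedback models. \emph{UAI}.
\item Strotz, R. and H. Wold (1960). Recursive vs.\ nonrecursive systems: An attempt at synthesis. \emph{Econometrica} 28.
\item Tian, J., C. Kang and J. Pearl (2006). A characterization of interventional distributions in semi-Markovian causal models. \emph{AAAI}.
\end{list}
\end{small}

\appendix
\section{Omitted proofs}

We first prove Theorem \ref{th:det} and then derive Theorem \ref{th:rep} from it.

\subsection{Faces of a policy}

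If $I_i$ is not a point, partition it into its interior and its finite endpoints. If it is a point, leave it as it is. A \emph{face} $\Gamma$ of $p$ is a product of one part from each $I_i$. The faces partition $p$.

For a face $\Gamma$, let $S(\Gamma)$ be the set of variables whose part is an interior. Among the variables not fixed by $p$, let $L(\Gamma)$ and $R(\Gamma)$ be those at a lower and an upper endpoint. Let $q(\Gamma)$ be the intervention that leaves $S(\Gamma)$ free and fixes the other variables at their values on $\Gamma$.

\begin{lemma}\label{le:face}
If \eqref{eq:slack} and \eqref{eq:bind} hold, then for every face $\Gamma$ of $p$ and every Borel $A\subseteq\Gamma$,
\begin{equation}\label{eq:face}
\mu_p(A)=\int_A\ \prod_{i\in L(\Gamma)}F_i\prod_{i\in R(\Gamma)}\overline F_i\ d\mu_{q(\Gamma)}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:bind} is an equality of measures on $\{x_i=a\}$. Apply it to each $i\in L(\Gamma)\cup R(\Gamma)$ in turn. Each application fixes $i$ and introduces the corresponding factor. Then apply \eqref{eq:slack}, with $I_i'=\R$, to each $i\in S(\Gamma)$.
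\end{proof}

The next lemma is a calculus identity. It says that the determinants satisfy the same adding-up condition that \eqref{eq:face} imposes on beliefs.

\begin{lemma}\label{le:stokes}
Let $g:\R^m\to\R^m$ be continuously differentiable, and let $B=\prod_i[a_i,b_i]$ with $a_i<b_i$. Then
\[
\sum_{\Gamma\text{ face of }B}\ \int_\Gamma\ \prod_{i\in L(\Gamma)}g_i\prod_{i\in R(\Gamma)}(1-g_i)\ \det(\partial_jg_i)_{i,j\in S(\Gamma)}\ dx_{S(\Gamma)}=1,
\]
where an integral over a vertex means evaluation there.
\end{lemma}

\begin{proof}
The left side is continuous in $g$ for the $C^1$ norm on $B$, so we may assume that $g$ is smooth. For $y\in B^+=\prod_i[a_i-1,b_i+1]$, let $x$ be the point of $B$ nearest to $y$, and define
\[
H_i(y)=\begin{cases}
(1+y_i-a_i)\,g_i(x), & y_i\le a_i,\\
g_i(x), & a_i\le y_i\le b_i,\\
g_i(x)+(y_i-b_i)\big(1-g_i(x)\big), & y_i\ge b_i.
\end{cases}
\]
The map $H$ is continuous. It is smooth on each of the $3^m$ cells $\{y:x\in\Gamma\}$, up to the boundary of the cell.

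On the cell of $\Gamma$, the point $x$ does not vary with $y_j$ for $j\notin S(\Gamma)$. Column $j$ of $DH$ therefore vanishes off the diagonal, and its diagonal entry is $g_j(x)$ for $j\in L(\Gamma)$ and $1-g_j(x)$ for $j\in R(\Gamma)$. The block with rows and columns in $S(\Gamma)$ is $(\partial_jg_i(x))$. Each coordinate outside $S(\Gamma)$ ranges over an interval of length one. Hence the sum in the lemma equals $\int_{B^+}\det DH$.

Now $H_i=0$ where $y_i=a_i-1$, and $H_i=1$ where $y_i=b_i+1$. We show by induction on $m$ that $\int_{B^+}\det DH=1$ for every continuous, cellwise smooth map with these boundary values. For $m=1$ this is the fundamental theorem of calculus. For $m>1$, apply Stokes' theorem on each cell. The contributions of interior walls cancel because $H$ is continuous, so
\[
\int_{B^+}dH_1\wedge\dots\wedge dH_m=\int_{\partial B^+}H_1\,dH_2\wedge\dots\wedge dH_m .
\]
On a side where $y_j$ is constant with $j\ge2$, we have $dH_j=0$. On the side $y_1=a_1-1$, we have $H_1=0$. On the remaining side $H_1=1$, and the restriction of $(H_2,\dots,H_m)$ has the same boundary values in dimension $m-1$. The integral there is one.
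\end{proof}

\subsection{Proof of Theorem \ref{th:det}}

\begin{proof}[Proof of (a) and (b)]
By Lemma \ref{le:face}, it suffices for (a) to treat interventions. We prove both parts by induction on the number of free variables. With none, the belief is a point mass.

Consider $(S,x)$ with $S\ne\emptyset$. Let $B\subseteq\R^S$ be a compact box with nonempty interior, and let $p$ be the policy $B\times\{x_{-S}\}$. The top face of $p$ is $\operatorname{int}B\times\{x_{-S}\}$. By Lemma \ref{le:face}, its $\mu_p$-probability equals its $\mu_{(S,x)}$-probability. Since $\mu_p(p)=1$,
\begin{equation}\label{eq:rec}
\mu_{(S,x)}\big(\operatorname{int}B\times\{x_{-S}\}\big)=1-\sum_{\Gamma}\int_\Gamma\ \prod_{i\in L(\Gamma)}F_i\prod_{i\in R(\Gamma)}\overline F_i\ d\mu_{q(\Gamma)},
\end{equation}
where the sum is over the other faces of $p$. Each $q(\Gamma)$ in the sum has fewer free variables, so the right side is determined by $F$. A probability measure on $\R^S$ is determined by its values on bounded open boxes. This proves (a).

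If $F$ is continuously differentiable, then $\overline F_i=1-F_i$. By induction, each $\mu_{q(\Gamma)}$ in \eqref{eq:rec} has density $D_{S(\Gamma)}$. Lemma \ref{le:stokes}, applied to $g=F_S(\cdot,x_{-S})$, shows that the right side of \eqref{eq:rec} is $\int_BD_S\,dx_S$. As $B$ is arbitrary, the continuous function $D_S$ is nonnegative and is the density.
\end{proof}

For the converse we use the following result.

\medskip
\noindent\textbf{Theorem} (Gale and Nikaid\^o, 1965). \emph{Let $g$ be differentiable on a closed rectangle in $\R^m$, and suppose that all principal minors of its Jacobian are positive there. If $x$ and $y$ lie in the rectangle, with $x\ge y$ and $g(x)\le g(y)$ coordinatewise, then $x=y$.}

\begin{proof}[Proof of the converse]
\emph{Step 1: monotonicity.} We claim that
\begin{equation}\label{eq:P}
x\ne y\quad\Longrightarrow\quad(x_i-y_i)\big(F_i(x)-F_i(y)\big)>0\ \text{ for some }i .
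\end{equation}
This is the P-function property of Mor\'e and Rheinboldt (1973). Suppose it fails for some $x\neq y$. Keep only the arguments and components $i$ with $x_i\ne y_i$, holding the other arguments at their common values. Where $x_i<y_i$, reverse the signs of both argument $i$ and component $i$. The principal minors stay positive. The resulting map and pair of points contradict the theorem just quoted.

\emph{Step 2: uniqueness.} Since $\partial_iF_i>0$, the quantile model is well defined, and $F_i(x)-U_i$ has the sign of $x_i-f_i(x_{-i},U_i)$. Equation $i$ of \eqref{eq:eq} is therefore equivalent to
\[
x_i\in I_i\quad\text{and}\quad(s-x_i)\big(F_i(x)-U_i\big)\ge0\ \text{ for all }s\in I_i .
\]
If $x$ and $y$ both satisfy this condition for the same $I_i$, adding the two inequalities gives
\begin{equation}\label{eq:VI}
(x_i-y_i)\big(F_i(x)-F_i(y)\big)\le0 .
\end{equation}
Together with \eqref{eq:P}, this shows that every policy has at most one equilibrium.

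\emph{Step 3: interventions.} Under $(S,x)$, an equilibrium is a solution of $F_S(\cdot,x_{-S})=U_S$. This map is injective by \eqref{eq:P}, and its Jacobian determinant is $D_S>0$. It is thus a diffeomorphism onto an open subset of $(0,1)^S$ of measure $\int D_S\,dx_S=1$. An equilibrium exists almost surely, it is measurable, and it has density $D_S$.

\emph{Step 4: other policies.} We use induction on the number of variables that are neither fixed nor free. Let $i$ be such a variable under $p$. Almost surely there is an equilibrium $x$ under $p[i\to\R]$, and one under $p[i\to\{a\}]$ for each finite endpoint $a$ of $I_i$. Note that $F_i(x)=U_i$.

If $x_i\in I_i$, then $x$ is an equilibrium under $p$. Suppose instead that $x_i$ is below the lower endpoint $a$, and let $y$ be the equilibrium under $p[i\to\{a\}]$. Inequality \eqref{eq:VI} holds for every index other than $i$. By \eqref{eq:P}, $F_i(y)>F_i(x)=U_i$, so $y$ is an equilibrium under $p$. The case of an upper endpoint is symmetric. The equilibrium so constructed is measurable.
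\end{proof}

\subsection{Proof of Theorem \ref{th:rep}}

\begin{lemma}\label{le:nec}
The equilibrium laws of a determinate structural model satisfy \eqref{eq:slack} and \eqref{eq:bind}, with $F_i(x)=\Pr\big(f_i(x_{-i},\omega_i)\le x_i\big)$.
\end{lemma}

\begin{proof}
Under $(\{i\},x)$, variable $i$ equals $f_i(x_{-i},\omega_i)$. This gives the formula for $F_i$, which is Borel by Fubini's theorem.

Let $p'=p[i\to I_i']$. A point $x$ with $x_i\in\operatorname{int}I_i\cap\operatorname{int}I_i'$ satisfies equation $i$ under either policy exactly when $x_i=f_i(x_{-i},\omega_i)$. The other equations are the same under both policies. For $A$ as in \eqref{eq:slack}, the events $\{X^p\in A\}$ and $\{X^{p'}\in A\}$ therefore coincide almost surely.

Next let $a$ be the lower endpoint of an interval $I_i$ that is not a point, and put $Y=X^{p[i\to\{a\}]}$. A point $x$ with $x_i=a$ is an equilibrium under $p$ exactly when it is an equilibrium under $p[i\to\{a\}]$ and $f_i(x_{-i},\omega_i)\le a$. For $A\subseteq\{x_i=a\}$ we thus have, almost surely,
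\[
\{X^p\in A\}=\{Y\in A,\ f_i(Y_{-i},\omega_i)\le a\}.
\]
The equations that define $Y$ do not involve $\omega_i$. By Fubini's theorem, there is a value $\omega_i^0$ such that $Y(\omega_i^0,\omega_{-i})$ is their only solution for almost every $\omega_{-i}$. Hence $Y$ is almost surely equal to a measurable function of $\omega_{-i}$. By independence, the event on the right has probability $E[\1_A(Y)F_i(Y)]$, which is \eqref{eq:bind}. Upper endpoints are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Statement (iii) implies (ii), and (ii) implies (i) by Lemma \ref{le:nec}.

Assume (i). By Theorem \ref{th:det}(b), $D_S(\cdot,x_{-S})$ is a continuous density of the belief under $(S,x)$. By Assumption \ref{as:reg} it is strictly positive everywhere. The converse in Theorem \ref{th:det} shows that the quantile model is determinate. By Lemma \ref{le:nec}, its equilibrium laws satisfy \eqref{eq:slack} and \eqref{eq:bind} with the DM's own $F$. By Theorem \ref{th:det}(a), they equal the DM's beliefs under every policy. This is (iii).

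In any representing model, $F_i(\cdot,x_{-i})$ is the distribution function of $f_i(x_{-i},\omega_i)$. If $f_i$ is constant in $x_j$, then so is $F_i$, and the model's graph therefore contains $G(\succsim)$. For the quantile model the reverse implication also holds, so its graph is $G(\succsim)$. Finally, a continuous nondecreasing function of a uniform variable is the quantile function of its own law. This gives the uniqueness claim.
\end{proof}

\subsection{Proofs of Proposition \ref{pr:det} and the corollaries}

\begin{proof}[Proof of Proposition \ref{pr:det}]
Fix the shocks. Call a system of bounded continuous equations \emph{solvable} if every intervention has exactly one equilibrium. We show that replacing one function $f_i$ by $\Pi_I\circ f_i$ preserves solvability. Doing so for each $i$ in turn gives a unique equilibrium under any policy.

Only interventions that leave $i$ free are affected. Fix one, and let $\xi(s)$ be the equilibrium when $i$ is also fixed at $s$. The free coordinates of $\xi(s)$ are bounded. As $s'\to s$, every limit point of $\xi(s')$ solves the system at $s$. Uniqueness then makes $\xi$ continuous.

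The function $\varphi(s)=f_i(\xi_{-i}(s))$ is bounded and continuous. Its fixed points correspond to equilibria of the original system, so it has exactly one, say $s^*$. Consequently $\varphi(s)>s$ for $s<s^*$, and $\varphi(s)<s$ for $s>s^*$. It follows that $\Pi_I(s^*)$ is the only fixed point of $\Pi_I\circ\varphi$, as required.

For measurability, note that the equilibrium lies in a given nonempty compact set exactly when the norm of the residual in \eqref{eq:eq} has infimum zero over a countable dense subset of that set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:equiv}]
By Lemma \ref{le:nec}, both families of equilibrium laws satisfy \eqref{eq:slack} and \eqref{eq:bind} with the same $F$. Apply Theorem \ref{th:det}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:pearl}]
Ordering the strongly connected components topologically makes the Jacobian block triangular, which gives (a).

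For (b), if the local graph at $x$ is acyclic, only the identity permutation contributes to $D_S(x)$. Otherwise, let $S$ be the vertex set of a shortest cycle in that graph. Any further arrow within $S$ would produce a shorter cycle. So exactly two permutations contribute, and $D_S(x)-\prod_{i\in S}k_i(x)$ is, up to sign, the nonzero product of the derivatives along the cycle.
\end{proof}

\subsection{Proof of Theorem \ref{th:id}}

\begin{proof}
Let $F$ belong to the family with sufficient variation and $\widetilde F$ to the other. By Theorem \ref{th:det}(a), it suffices to show that $F=\widetilde F$.

\emph{Step 1: reduction to one component.} Order the strongly connected components of $G$ topologically. The density without intervention is $\prod_CD_C$. Each $D_C$ is a probability density in $x_C$ that depends only on $C$ and earlier components. It is therefore the conditional density of $C$ given the earlier components. By continuity and positivity, $D_C=\widetilde D_C$ everywhere, in every regime. If $C=\{i\}$, this says that $\partial_iF_i=\partial_i\widetilde F_i$, so $F_i=\widetilde F_i$.

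Now let $|C|\ge2$ and $i\in C$, so that $|J_i|\ge 2$. Linear independence can be witnessed by finitely many values of a shifter, so it is an open condition in $x$. There is thus a dense open set $O$ on which the condition of sufficient variation holds for all variables of $C$.

\emph{Step 2: the gradients are linearly related.} Fix $x\in O$ and expand along row $i$:
\[
D_C(x,z)=\sum_{j\in J_i}\partial_jF_i(x,z_i)\,M_j(x,z_{-i}),
\]
where the $M_j$ are cofactors. We claim that the vectors $(M_j)_{j\in J_i}$ span $\R^{J_i}$ as $z_{-i}$ varies.

They are multilinear in the rows $l\ne i$, and row $l$ ranges over a spanning set of the coordinate subspace $\R^{J_l}$. Given $j\in J_i$, there is a permutation $\sigma$ of $C$ with $\sigma(i)=j$ and $\sigma(l)\in J_l$ for all $l$. For $j=i$, take the identity. Otherwise take a cycle through the arrow $j\to i$, send each of its vertices to its predecessor, and fix the other vertices. Substituting the unit vectors $e_{\sigma(l)}$ for the rows $l\neq i$ gives the cofactor vector $\pm e_j$. This proves the claim.

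As $z_{-i}$ varies, the functions $z_i\mapsto D_C(x,z)$ therefore span the same space as the $|J_i|$ independent functions $\partial_jF_i(x,\cdot)$. The corresponding expansion of $\widetilde D_C$ places this space inside the span of the $|J_i|$ functions $\partial_j\widetilde F_i(x,\cdot)$. By dimension, the two spans are equal. Hence there is a matrix $A(x)$, independent of $z_i$, with
\[
\partial_j\widetilde F_i=\sum_{l\in J_i}A_{jl}\,\partial_lF_i\qquad(j\in J_i).
\]
Near any point of $O$, we can solve for $A$ using $|J_i|$ suitable values of $z_i$. So $A$ is continuously differentiable on $O$.

\emph{Step 3: the matrix is the identity.} For distinct $j,k\in J_i$, equality of the mixed partial derivatives of $\widetilde F_i$ gives
\[
\sum_l(\partial_kA_{jl}-\partial_jA_{kl})\,\partial_lF_i+\sum_l\big(A_{jl}\,\partial_k\partial_lF_i-A_{kl}\,\partial_j\partial_lF_i\big)=0
\]
for all $z_i$. By sufficient variation, the coefficient of each distinct derivative vanishes. The coefficient of $\partial_k^2F_i$ gives $A_{jk}=0$, and that of $\partial_j\partial_kF_i$ gives $A_{jj}=A_{kk}$. Thus $A$ is a scalar $\lambda(x)$ times the identity on $O$. The coefficient of $\partial_jF_i$ then gives $\partial_k\lambda=0$. Taking $k=i$, we obtain $\partial_i\lambda=0$ on $O$.

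For any $z_i$, the ratio $\partial_i\widetilde F_i/\partial_iF_i$ is continuously differentiable on $\R^n$ and equals $\lambda$ on the dense set $O$. It therefore does not depend on $x_i$. Its numerator and denominator both integrate to one in $x_i$, so the ratio is one. Hence $\widetilde F_i=F_i$.
\end{proof}

\end{document}
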